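\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Streaming Hypergraph Coloring via Resampling Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czumaj, Peng, Shi, and Sohler recently proved that, for fixed $k\ge2$, one pass and $\widetilde O_k(n)$ bits suffice to color an $n$-vertex $k$-uniform hypergraph of maximum degree $\Delta$ with $O(\Delta^{1/(k-1)})$ colors. We give a short, self-contained proof of their theorem. Every vertex draws in advance the $O(\log n)$ colors that the Moser--Tardos algorithm would try at that vertex, and we store only the edges that these colors could make monochromatic. The analysis consists of two union bounds and Markov's inequality.
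\end{abstract}

\section{Introduction}
\label{sec:intro}

Let \(H=(V,E)\) be a \emph{\(k\)-uniform} hypergraph, so that its edges are \(k\)-element subsets of \(V\), and suppose that each of its \(n\) vertices lies in at most \(\Delta\) edges. A vertex coloring is \emph{proper} if every edge sees at least two colors. Erd\H{o}s and Lov\'asz~\cite{EL75} used their Local Lemma (LLL) to show that \(O(\Delta^{1/(k-1)})\) colors suffice, and complete hypergraphs show that this order is best possible for fixed \(k\). The algorithm of Moser and Tardos~\cite{MT10} finds such a coloring: start from random colors, and redraw the colors on a monochromatic edge as long as there is one.

Can such a coloring be found when the edges arrive in a stream that is read once, with memory nearly linear in \(n\)? Czumaj, Peng, Shi, and Sohler~\cite[Theorem~1]{CPSS26} showed that it can. We give a simpler proof of their theorem, in the following explicit form.

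\begin{theorem}[Streaming coloring for uniform hypergraphs]
\label{thm:uniform}
Fix \(k\ge2\). There is a randomized one-pass algorithm that receives \(n\ge2\), \(\Delta\ge1\), and the edge stream of an \(n\)-vertex \(k\)-uniform hypergraph \(H\) of maximum degree at most \(\Delta\), and with probability at least \(1-n^{-10}\) outputs a proper coloring of \(H\) from a palette of
\[
    Q=\left\lceil 16\,\Delta^{1/(k-1)}\right\rceil
\]
colors. Otherwise it reports failure. In every execution, it uses \(O_k(n\log^{k+2}n)=\widetilde O_k(n)\) bits of memory and polynomial postprocessing time.
\end{theorem}

Thus the absolute constant in~\cite[Theorem~1]{CPSS26} may be any \(A\ge16\), and the time bound holds in the worst case rather than only in expectation. We also allow repeated edges, provided that degrees count them with multiplicity. As a result, the extension to edges of different sizes~\cite[Corollary~2]{CPSS26} needs no further analysis.

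\begin{corollary}[Streaming coloring for bounded-rank hypergraphs]
\label{cor:bounded-rank}
Fix \(2\le r\le k\). An \(n\)-vertex hypergraph with edge sizes between \(r\) and \(k\) and maximum degree at most \(\Delta\) can be properly colored with \(\lceil16\,\Delta^{1/(r-1)}\rceil\) colors in one pass, with probability at least \(1-n^{-10}\), using \(\widetilde O_{r,k}(n)\) bits and polynomial postprocessing time.
\end{corollary}

\begin{remark}[Scope]
Our lists have length \(\Theta(\log n)\), whereas those of~\cite{CPSS26} have length \(\Theta_k(\sqrt{\log n})\). The power of \(\log n\) hidden in \(\widetilde O_k(n)\) is linear in \(k\) in both proofs, but it is larger in ours. The tight palette-sparsification theorem and the deterministic lower bound of~\cite{CPSS26} are separate results, which we do not reprove.
\end{remark}

\paragraph{Related work.} The idea of sampling short color lists and storing only the edges whose lists share a color is due to Assadi, Chen, and Khanna~\cite{ACK19}. For graphs, Assadi and Yazdanyar~\cite{AY26} simplified this approach by choosing lists on which the greedy algorithm succeeds; see also McGregor~\cite{McG26}. For linear hypergraphs, Adamson, Halld\'orsson, and Nolin~\cite{AHN23} gave a one-pass coloring algorithm, and Casselgren and Eriksson~\cite{CE26} proved a palette-sparsification theorem. The closest work to ours is~\cite{CPSS26}, from which we keep the estimate for the number of stored edges and the use of independent copies with capped memory.

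Our other ingredient is the \emph{resampling table} of Moser and Tardos~\cite{MT10}, which fixes all future values of every variable in advance. It is known that logarithmically many values per variable suffice when the LLL condition holds with slack; see~\cite{MT10}, Kolipaka and Szegedy~\cite{KS11}, and Haeupler and Harris~\cite{HH17}. Lemma~\ref{lem:witness} is a special case of this fact, and we prove it in full. The proof is a version of the Moser--Tardos witness argument in which a sorting step takes the place of witness trees. Normal forms for words with commuting letters go back to Cartier and Foata~\cite{CF69}, and Knuth~\cite{Knu15} analyzes resampling in terms of such words.

Resampling has also been used under restricted access to the input. Radhakrishnan, Shannigrahi, and Venkat~\cite{RSV15} adapted it to streaming two-coloring, and Chang, Dolatabadi, and Nguyen~\cite{CDN26} use shared resampling tables in two-party communication. Our contribution is the observation that the rows of the table can serve as the sampled lists, and that Theorem~\ref{thm:uniform} then follows directly.

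\subsection{Proof overview}

The proof in~\cite{CPSS26} first fixes the random lists and then applies the LLL to a second random experiment, in which each vertex chooses from its list. This requires local bounds on the stored constraints, which may be concentrated on a few shared vertices. Those bounds are obtained by detecting heavy cores during the stream, establishing a degree hierarchy, and trimming the lists with the help of a high-moment estimate and negative association.

We use only one random experiment. Each vertex has an ordered list of about \(\log n\) independent colors and starts with the first. While some edge is monochromatic, all its vertices move to their next colors. An edge whose lists have no common color never takes part in this process, so it can be dropped when it arrives. Only \(\widetilde O_k(n)\) edges remain in expectation.

It remains to show that no list is likely to run out. We do this by a union bound over sequences of edges of the \emph{input} hypergraph, whose degrees are bounded by assumption. Since we never condition on the lists, the degrees and codegrees of the stored hypergraph play no role.

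\paragraph{Organization.} Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:witness} bounds the probability that a list runs out. Section~\ref{sec:algorithm} presents the algorithm and proves Theorem~\ref{thm:uniform} and Corollary~\ref{cor:bounded-rank}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Hypergraph notation}

We write \([N]=\{1,\ldots,N\}\) and take logarithms to base \(2\). Throughout, \(H=(V,E)\) is as in Theorem~\ref{thm:uniform}, with copies of a repeated edge regarded as different edges. We need two consequences of the degree bound: \(|E|\le n\Delta\), and every edge meets at most \(k\Delta\) edges, itself included. Set
\[
    Q:=\left\lceil16\,\Delta^{1/(k-1)}\right\rceil,\qquad
    \ell:=\lceil\log n\rceil+3,\qquad
    p:=Q^{-(k-1)}.
\]
Thus \(p\) is the probability that \(k\) independent uniform colors from \([Q]\) are all equal. Since \(16^{k-1}\ge8k\) for \(k\ge2\),
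\begin{equation}
\label{eq:slack}
    4k\Delta p\le\frac12.
\end{equation}
The \emph{list} of a vertex \(v\) is the sequence \(L(v,1),\ldots,L(v,\ell)\). All \(n\ell\) entries are independent and uniform in \([Q]\), so a color may appear more than once in a list.

\subsection{Streaming model}

The algorithm knows \(n\), \(k\), and \(\Delta\), and reads the edges once. The stream is arbitrary but does not depend on the algorithm's random choices. \emph{Postprocessing} is the work done after the stream ends, and its memory counts toward the space bound. We write \(\widetilde O_k(f)\) for \(O_k(f\log^{O_k(1)}n)\). We may assume \(Q\le n\), since otherwise every vertex can have its own color. Hence a color or a vertex name takes \(O(\log n)\) bits.

\section{Exhausted lists are rare}
\label{sec:witness}

This section isolates the event that allows a list to run out. We describe a run of the recoloring process by the sequence of edges that it recolors.

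\begin{definition}[Witness]
Let \((e_1,\ldots,e_s)\) be a sequence of edges of \(H\), with repetitions allowed, in which every vertex lies in at most \(\ell\) terms. The term \(e_i\) \emph{reads} the next unread entry in the list of each of its vertices, that is, the \(k\) entries
\[
    L\bigl(v,\,|\{j\le i:v\in e_j\}|\bigr),\qquad v\in e_i.
\]
The sequence is a \emph{witness} if every term reads \(k\) equal colors and some vertex lies in exactly \(\ell\) terms.
\end{definition}

Two properties follow from the definition.
\begin{enumerate}[label=(\roman*)]
    \item The sequence alone determines which positions are read, and no position is read twice. Hence a fixed sequence of length \(s\) is a witness with probability at most \(p^s\).
    \item If we delete a term that is disjoint from all later terms, or swap two consecutive disjoint terms, then every remaining term reads the same entries as before.
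\end{enumerate}
We use (ii) to put a witness into a form that is easy to count, and then apply (i).

\begin{lemma}[Witnesses are rare]
\label{lem:witness}
The probability that a witness exists is at most \(1/4\).
\end{lemma}

\begin{proof}
Call a sequence of edges \((e_1,\ldots,e_s)\) \emph{sorted} if
\[
    \pi(i):=\min\{j>i:e_j\cap e_i\ne\emptyset\}
\]
exists for every \(i<s\), and \(\pi(1)\le\pi(2)\le\cdots\le\pi(s-1)\). This property does not depend on the lists.

We first show that if there is a witness, then there is a sorted one. Consider any shortest witness \((e_1,\ldots,e_s)\), and let \(v\) lie in \(\ell\) of its terms. Then \(v\in e_s\), since otherwise we could delete \(e_s\). If some \(e_i\) with \(i<s\) were disjoint from all later terms, then it would not contain \(v\), and by (ii) we could delete it. Thus \(\pi\) is defined for every shortest witness.

Choose a shortest witness for which \((\pi(s-1),\ldots,\pi(1))\) is lexicographically largest, and suppose that \(\pi(i)>\pi(i+1)\) for some \(i\le s-2\). Then \(\pi(i)>i+1\), so \(e_i\) and \(e_{i+1}\) are disjoint. By (ii), swapping them gives another shortest witness. The swap leaves \(\pi(j)\) unchanged for \(j>i+1\) and raises \(\pi(i+1)\) to the old value of \(\pi(i)\), contradicting our choice. Hence the chosen witness is sorted.

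Next we count the sorted sequences of length \(s\). There are \(\binom{2s-2}{s-1}\le4^s\) nondecreasing maps \(\pi:[s-1]\to[s]\). Given \(\pi\), choose the edges in the order \(e_s,e_{s-1},\ldots,e_1\). There are at most \(n\Delta\) choices for \(e_s\). Every other \(e_i\) must meet the already chosen edge \(e_{\pi(i)}\), which leaves at most \(k\Delta\) choices. So there are at most \(n(4k\Delta)^s\) sorted sequences of length \(s\).

Every witness has length at least \(\ell\). By (i), \eqref{eq:slack}, and a union bound, a sorted witness exists with probability at most
\[
    \sum_{s\ge\ell}n(4k\Delta p)^s\le n\sum_{s\ge\ell}2^{-s}=n\,2^{1-\ell}\le\frac14.
    \qedhere
\]
\end{proof}

\section{The streaming algorithm}
\label{sec:algorithm}

Algorithm~\ref{alg:main} describes one copy of the algorithm. It keeps a collection \(\mathcal K\) of stored edges and, after the stream, a pointer \(t_v\) into the list of each vertex \(v\). The \emph{current coloring} is \(\chi(v):=L(v,t_v)\).

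\begin{algorithm}[H]
\caption{One-pass coloring from a resampling table}
\label{alg:main}
\begin{algorithmic}[1]
\Require The parameters \(n,k,\Delta\) and the edge stream of \(H\).
\Ensure A proper coloring \(\chi:V\to[Q]\), or \textsc{Fail}.
\State Sample the lists \(L(v,1),\ldots,L(v,\ell)\) for all \(v\in V\), and set \(\mathcal K\gets\emptyset\).
\For{each arriving edge \(e\)}
    \If{some color appears in the lists of all vertices of \(e\)}
        \State Add \(e\) to \(\mathcal K\).
        \State If \(|\mathcal K|>n\ell^k\), stop and output \textsc{Fail}.\label{line:full}
    \EndIf
\EndFor
\State Set \(t_v\gets1\) for all \(v\in V\).
\While{some edge of \(\mathcal K\) is monochromatic under \(\chi\)}
    \State Select any such edge \(e\).
    \State If \(t_v=\ell\) for some \(v\in e\), stop and output \textsc{Fail}.\label{line:exhausted}
    \State Set \(t_v\gets t_v+1\) for all \(v\in e\).
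\EndWhile
\State Output \(\chi\).
\end{algorithmic}
\end{algorithm}

\subsection{Correctness and failure probability}

\begin{lemma}[One copy]
\label{lem:one-copy}
Algorithm~\ref{alg:main} outputs \textnormal{\textsc{Fail}} with probability at most \(1/2\), and every coloring it outputs is proper for \(H\).
\end{lemma}

\begin{proof}
Suppose that \(\chi\) is output. No stored edge is monochromatic, because the loop has ended. No other edge is monochromatic, because the lists of its vertices have no common color.

An edge is stored only if one can pick an entry from each of its \(k\) lists so that all \(k\) entries are equal. A union bound over the \(\ell^k\) choices shows that this has probability at most \(\ell^kp\). By \eqref{eq:slack}, the expected number of such edges is at most \(n\Delta\ell^kp\le n\ell^k/4\). Markov's inequality therefore bounds the probability of failure in line~\ref{line:full} by \(1/4\).

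Suppose that the algorithm fails in line~\ref{line:exhausted}, and let \(e_1,\ldots,e_s\) be the edges it selected, including the last one. At the moment when \(e_i\) is selected, it is monochromatic, and each \(v\in e_i\) satisfies
\[
    t_v=|\{j\le i:v\in e_j\}|\le\ell.
\]
For \(i=s\), some \(v\in e_s\) has \(t_v=\ell\). Thus \((e_1,\ldots,e_s)\) is a witness. By Lemma~\ref{lem:witness}, this kind of failure also has probability at most \(1/4\).
\end{proof}

\subsection{Proof of the streaming theorem}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Feed the stream to \(\lceil10\log n\rceil\) independent copies of Algorithm~\ref{alg:main}, and output the coloring of any copy that does not fail. By Lemma~\ref{lem:one-copy}, this coloring is proper, and all copies fail with probability at most \(n^{-10}\).

A copy holds \(n\ell\) colors, \(n\) pointers, and at most \(n\ell^k+1\) edges, which take \(O_k(n\log^{k+1}n)\) bits. All copies together thus use \(O_k(n\log^{k+2}n)\) bits. Every completed iteration of the while loop increases \(\sum_v t_v\), which stays between \(n\) and \(n\ell\). Hence a copy performs at most \(n\ell\) scans of \(\mathcal K\), and the total postprocessing time is \(\widetilde O_k(n^2)\).
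\end{proof}

For edges of different sizes we shrink every edge to size \(r\), as is done in~\cite{CPSS26} for palette sparsification.

\begin{proof}[Proof of Corollary~\ref{cor:bounded-rank}]
Replace each arriving edge by its first \(r\) vertices. The new stream is \(r\)-uniform, and its degrees, counted with multiplicity, are at most \(\Delta\). Apply Theorem~\ref{thm:uniform} to it. If a shortened edge sees two colors, then so does the edge it came from.
\end{proof}

\section*{AI disclosure}
This note was written by an AI system. It is not the work of the authors of~\cite{CPSS26}.

\end{document}
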